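# Loyalty of the affine line by partial fractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burghardt proved that an integer is invertible on a derived scheme $S$ if and only if it acts invertibly on the reduced affine line in the category $\mathrm{MS}_S$ of non-$\mathbf A^1$-invariant motivic spectra. We give a short proof by averaging over roots of unity. Its main tools are excision and the long exact sequence of a pair, and it needs no Milnor–Witt calculus.

## 1. Introduction

Let $\mathrm{MS}_S$ be the $\infty$-category of Nisnevich-local motivic spectra of Annala, Hoyois and Iwasa [AHI1, AHI2]. Put $A=\Sigma^\infty(\mathbf A^1,0)\in\mathrm{MS}_S$.

**Theorem** (Burghardt [Bur, 2.2.3–2.2.5]). *Let $S$ be any derived scheme and $l$ any integer. Then $l$ acts invertibly on $A$ if and only if $l$ is invertible on $S$.*

### Previous work

Weibel [Wei] proved that K-theory mod $l$ is $\mathbf A^1$-invariant when $l$ is invertible on the base. Sosnilo [Sos] extended this to finitary localizing invariants. The Theorem gives the same conclusion for every motivic spectrum.

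The only earlier proof of the Theorem that I know is Burghardt's. He proves a descent principle for $A$ and applies it to four covers, defined by $x^2+1$, $x^2+x+1$, $s^{l^2}-x$ and $t^2-y$. He first shows that the minus part of $A$ vanishes. He then computes with symbols over $\mathbf G_m$, treating odd and even $l$ separately. This uses the Bass fundamental theorem in $\mathrm{MS}$ and Hoyois's Milnor–Witt and Grothendieck–Witt relations [Hoy]. One of these relations comes from the Steinberg relation, whose proof in [Hoy] uses Tang's Gysin maps [Tan].

### What is new

The contribution is a simpler proof of the same theorem. It does not use the Bass fundamental theorem, symbols, the Hopf map, the Steinberg relation, Gysin maps or the minus part. It treats odd and even $l$ together and descends along a single cover.

The new step is Proposition 2. It is modelled on the identity

$$\frac1{1-t^n}=\sum_{\zeta^n=1}\frac{1/n}{1-\zeta t}.$$

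The left side has value $1$ at $0$ and value $0$ at $\infty$. By symmetry, its $n$ poles contribute equally to the difference of these values. In $\mathrm{MS}$, Mayer–Vietoris takes the place of partial fractions. The contributions of the poles then form an arithmetic progression, which is enough to divide their sum by $l$.

The use of the function $1/q$ in Lemma 1 and the descent argument in Proposition 3 are Burghardt's ideas [Bur, 2.1.1]. So is the use of Hochschild homology for the converse. Step (a) of Proposition 2 is the known relation $\langle a^2\rangle=1$ [Hoy, 5.2]. We give proofs of all of these. In related work, Chen [Che] uses a cyclic action on $\mathbf P^1$ to contract $\mathbf A^1$ in étale logarithmic motives with transfers over a field, with torsion coefficients prime to the characteristic.

## 2. Notation and standard facts

The category $\mathrm{MS}_S$ is stable and symmetric monoidal. Write $X_+$ for the suspension spectrum of a smooth $S$-scheme $X$, and $\mathbf 1=S_+$ for the unit. Write $[E,F]$ for the group of homotopy classes of maps. For a smooth subscheme $Y\subset X$, put

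$$X/Y=\operatorname{cofib}(Y_+\to X_+),\qquad H_i(X,Y)=[\Sigma^i\mathbf 1,X/Y],\qquad H_i(X)=[\Sigma^i\mathbf 1,X_+].$$

These groups fit into the usual natural long exact sequence of a pair. A section $a$ of $X$ has a class $[a]\in H_0(X)$.

The "if" direction uses only the following four facts from [AHI1, AHI2].

**(F1) Excision.** Nisnevich squares become pushout squares. Thus, if $W\to X$ is étale and is an isomorphism over a closed subscheme $C$, then $W/(W-C)\simeq X/(X-C)$.

**(F2) Invertibility.** The object $\mathbf P^1/\{\infty\}$ is $\otimes$-invertible.

**(F3) Base change.** A morphism $g\colon T\to S$ induces a colimit-preserving symmetric monoidal functor $g^*$ with $g^*(X_+)=(X\times_ST)_+$. If $g$ is smooth, then $g^*$ has a left adjoint $g_\sharp$, and $E\otimes Y_+\simeq g_\sharp(g^*E\otimes Y_+)$ for every smooth $T$-scheme $Y$.

**(F4) $\mathbf P^1$-homotopy.** We have $[0]=[\infty]$ in $H_0(\mathbf P^1)$.

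The first three facts are formal consequences of the definition of $\mathrm{MS}$. For the fourth, [AHI1, Theorem 4.1] gives $[a]=[0]$ in $H_0(\mathbf P^1)$ for every section $a$ of $\mathbf A^1$. Take $a=1$, and apply $t\mapsto 1/t$ to get $[1]=[\infty]$ as well.

If $C_1,\dots,C_n\subset X$ are disjoint closed subsets, the natural map

$$H_1\Big(X,\,X-\bigcup_j C_j\Big)\longrightarrow\bigoplus_j H_1(X,\,X-C_j)\tag{1}$$

is an isomorphism. For $n=2$, map the Zariski square of the cover $\{X-C_1,X-C_2\}$ to $X$ and take cofibers. By (F1), the result is a cartesian square with last vertex $X/X=0$. The general case follows by induction.

Finally, let $u\colon\mathbf 1\to A=\mathbf A^1/\{0\}$ be the class of the point $1$. Multiplication on $\mathbf A^1$ sends both axes of $\mathbf A^1\times\mathbf A^1$ to $0$. It therefore induces a map $m\colon A\otimes A\to A$, and

$$m\circ(\mathrm{id}_A\otimes u)=\mathrm{id}_A.\tag{2}$$

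## 3. The proof

### A path from $\infty$ to $0$

Over any base we have the exact sequence

$$H_1(\mathbf P^1)\longrightarrow H_1(\mathbf P^1,\{0,\infty\})\xrightarrow{\ \partial\ }H_0(\{0,\infty\})\longrightarrow H_0(\mathbf P^1).\tag{3}$$

By (F4), we may choose $\gamma\in H_1(\mathbf P^1,\{0,\infty\})$ with $\partial\gamma=[0]-[\infty]$.

Let $q\in\mathbf Z[t]$ be nonconstant, with leading coefficient $\pm1$ and $q(0)=1$. The open subscheme $U=\mathbf P^1-V(q)$ contains $0$ and $\infty$. The function $1/q$ is a morphism $U\to\mathbf A^1$ that sends $0$ to $1$ and $\infty$ to $0$.

**Lemma 1.** *The following composite is $\Sigma u$:*

$$\Sigma\mathbf 1\xrightarrow{\ \gamma\ }\mathbf P^1/\{0,\infty\}\longrightarrow\mathbf P^1/U\xrightarrow{\ \partial\ }\Sigma U_+\xrightarrow{\ 1/q\ }\Sigma A.$$

*Proof.* By naturality of $\partial$, it is the suspension of $(1/q)_*([0]-[\infty])=[1]-[0]=u$. ∎

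### Averaging

Fix $l\ge1$ and put $n=l^2$. Let $\xi\in\mathbf C$ be a primitive $2n$-th root of unity, and put

$$\zeta=\xi^2,\qquad T=\operatorname{Spec}\mathbf Z[1/l,\xi].$$

**Proposition 2.** *Over $T$, the integer $l$ acts invertibly on $A$.*

*Proof.* It suffices to find $v\in[\mathbf 1,A]$ with $u=lv$, since $m\circ(\mathrm{id}_A\otimes v)$ is then inverse to $l$ by (2). Let $\sigma$ be the rotation $t\mapsto\zeta t$ of $\mathbf P^1$.

**(a) The rotation acts as the identity on $\mathbf P^1_+$.** The group $\operatorname{Aut}_T(\mathbf P^1)$ acts on $L=\operatorname{fib}(\mathbf P^1_+\to\mathbf 1)$. Since $L\simeq\mathbf P^1/\{\infty\}$ is invertible, the ring $[L,L]\cong[\mathbf 1,\mathbf 1]$ is commutative. But $\sigma$ is the commutator of $t\mapsto\xi t$ and $t\mapsto1/t$, so it acts as the identity on $L$. It also fixes the section $\infty$, which splits $\mathbf P^1_+$ as $\mathbf 1\oplus L$.

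**(b) The sum of the rotations of $\gamma$ is divisible by $l$.** Put $\delta=\sigma\gamma-\gamma$. Since $\sigma$ fixes $0$ and $\infty$, we have $\partial\delta=0$. By (3), $\delta$ comes from $H_1(\mathbf P^1)$, so $\sigma\delta=\delta$ by (a). Hence $\sigma^j\gamma=\gamma+j\delta$, and

$$\sum_{j=0}^{n-1}\sigma^j\gamma=n\gamma+\binom n2\delta=l\Big(l\gamma+\frac{l^3-l}{2}\,\delta\Big).$$

Here $(l^3-l)/2$ is an integer.

**(c) A homomorphism sends this sum to $u$.** Take $q=1-t^n$ and $U=\mathbf P^1-V(q)$. Since $n$ is invertible on $T$, the scheme $V(q)$ is the disjoint union of the $n$ sections $\zeta^j$. Let

$$\rho\colon H_1(\mathbf P^1,U)\longrightarrow G:=H_1(\mathbf P^1,\mathbf P^1-\{1\})$$

be the natural map. Then $\rho\sigma^j$ is the natural map to $H_1(\mathbf P^1,\mathbf P^1-\{\zeta^{-j}\})$, followed by the isomorphism induced by $\sigma^j$. So (1) gives an isomorphism

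$$H_1(\mathbf P^1,U)\xrightarrow{\ \sim\ }G^n,\qquad x\longmapsto(\rho x,\rho\sigma x,\dots,\rho\sigma^{n-1}x),$$

under which $\sigma$ permutes the factors cyclically.

Consider the homomorphism $\lambda=(1/q)_*\circ\partial\colon H_1(\mathbf P^1,U)\to[\mathbf 1,A]$. Since $q(\zeta t)=q(t)$, we have $\lambda\sigma=\lambda$. Thus $\lambda$ restricts to the same homomorphism $e\colon G\to[\mathbf 1,A]$ on each of the $n$ factors. Writing $\bar\gamma$ for the image of $\gamma$ in $H_1(\mathbf P^1,U)$, Lemma 1 gives

$$u=\lambda(\bar\gamma)=e\rho\Big(\sum_{j=0}^{n-1}\sigma^j\bar\gamma\Big).$$

By (b), this is divisible by $l$. ∎

### Removing the root of unity

Let $g\colon T\to\operatorname{Spec}\mathbf Z[1/l]$ be the structure map.

**Proposition 3.** *Let $E\in\mathrm{MS}_{\mathbf Z[1/l]}$ and $M=E\otimes A$. If $g^*M=0$, then $M=0$.*

*Proof.* Work over $\mathbf Z[1/l]$, and take for $q$ the cyclotomic polynomial $\Phi_{2n}$. It is monic, $q(0)=1$, and $V(q)=T$. Put $U=\mathbf P^1-T$. The map $g$ is finite étale, because $q$ divides $t^n+1$ and $n$ is invertible.

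The preimage of $T$ under $\mathbf P^1_T\to\mathbf P^1$ is $T\times T$, in which the diagonal $\Delta$ is open and closed. Put $W=\mathbf P^1_T-((T\times T)-\Delta)$. Then $W\to\mathbf P^1$ is étale and is an isomorphism over $T$. By (F1),

$$\mathbf P^1/U\simeq W/(W-\Delta).$$

Both $W$ and $W-\Delta$ are smooth $T$-schemes, so $M\otimes(\mathbf P^1/U)=0$ by (F3). Lemma 1 now gives $\mathrm{id}_M\otimes u=0$. But this map has a retraction by (2), so $M=0$. ∎

### Proof of the Theorem

Suppose that $l$ is invertible on $S$. We may assume that $S$ is nonempty and $l\ge1$. By Proposition 2, the object $A/l=(\mathbf 1/l)\otimes A$ vanishes over $T$. By Proposition 3, it vanishes over $\mathbf Z[1/l]$. Pulling back along $S\to\operatorname{Spec}\mathbf Z[1/l]$ shows that it vanishes over $S$.

Conversely, suppose that $l$ is not invertible on $S$. Then $l=0$ in some residue field $k$ of $S$. Hochschild homology, being a localizing invariant, is represented by a motivic spectrum $\mathrm{HH}\in\mathrm{MS}_k$ [AHI2, 6.4]. For $X$ smooth and affine over $k$, it satisfies $[X_+,\mathrm{HH}]=\mathrm{HH}_0(X)=\mathcal O(X)$. Hence

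$$[A_k,\mathrm{HH}]=\ker\big(k[t]\xrightarrow{\,t\mapsto0\,}k\big)=t\,k[t].$$

This group is nonzero and is killed by $l$. So $l$ does not act invertibly on $A_k$, nor, by (F3), on $A_S$. ∎

## 4. Complements

Nothing in this section is used in the proof of the Theorem.

### Without inverting $\mathbf P^1$

Fact (F2) was used only in step (a). Replace $\mathrm{MS}_S$ by the category of Nisnevich sheaves of spectra on smooth $S$-schemes, localized at the projections $X\times\mathbf P^1\to X$. There (F1) and (F3) hold by construction, while (F4) and (a) hold because $\mathbf P^1_+\to\mathbf 1$ is an equivalence. The same proof therefore gives the following statement.

*If $l$ is invertible on $S$ and $F$ is a $\mathbf P^1$-invariant Nisnevich sheaf of spectra on smooth $S$-schemes, then $F/l$ is $\mathbf A^1$-invariant.*

### The motivic sphere

For completeness we recover Burghardt's application [Bur, 3.1.1 and 3.1.3], following his deduction. An object $E\in\mathrm{MS}_S$ is *$\mathbf A^1$-invariant* if $\underline{\mathrm{Hom}}(A,E)=0$. This condition is Zariski-local on $S$. As in [Bur], the application needs further known results.

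1. The $\mathbf A^1$-invariant objects form a stable subcategory closed under colimits [AHI2, 6.1].
2. There is a decomposition of commutative algebras $\mathbf 1_{\mathbf Q}=\mathrm H\mathbf Q\times\mathbf 1_{\mathbf Q}^-$, compatible with base change. The second factor vanishes over the cyclotomic ring $\mathbf Z[\zeta_r]$ for every $r\ge3$ [Hoy].
3. The spectrum $\mathrm H\mathbf Q$ is a summand of rational K-theory [AHI2, §9]. It is therefore $\mathbf A^1$-invariant over regular noetherian schemes [AHI2, 9.12], and over derived schemes on which a nonzero integer is zero [Wei, Goo].

**Corollary** (Burghardt). *Let $S$ be a regular locally noetherian scheme, or a derived scheme on which some nonzero integer is zero. Let $P$ be the set of primes that are not invertible on $S$. Then $\mathbf 1[P^{-1}]$ is $\mathbf A^1$-invariant.*

*Proof.* Apply Proposition 3 with $E=\mathbf 1_{\mathbf Q}^-$ and $l=2,3$. Its hypothesis holds by item 2, so $\mathbf 1_{\mathbf Q}^-\otimes A$ vanishes over $\mathbf Z[1/2]$ and $\mathbf Z[1/3]$. By (F1) and (F3), it vanishes over $\mathbf Z$, and hence over $S$. Since $\mathbf 1_{\mathbf Q}^-$ is an algebra, the free-module adjunction gives $\underline{\mathrm{Hom}}(A,\mathbf 1_{\mathbf Q}^-)=0$. Together with items 2 and 3, this shows that $\mathbf 1_{\mathbf Q}$ is $\mathbf A^1$-invariant.

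Put $F=\mathbf 1[P^{-1}]$. The cofiber of $F\to\mathbf 1_{\mathbf Q}$ is a sequential colimit of objects $F/l$ with $l$ invertible on $S$. For such $l$, the Theorem gives

$$\underline{\mathrm{Hom}}(A,F/l)=\underline{\mathrm{Hom}}(A,F)/l=0.$$

By item 1, the cofiber is $\mathbf A^1$-invariant, and therefore so is $F$. ∎
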